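\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)},leftmargin=*,noitemsep}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\Ksp{\mathcal{K}}
\def\Psp{\mathcal{P}}
\def\Lsp{\mathcal{L}}
\def\Rsp{\mathcal{R}}
\def\Xsp{\mathcal{X}}
\def\HSP{\widehat{\Sigma}}
\def\vertHSP{\widehat{\operatorname{vert}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{conv}
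\DeclareMathOperator{\dist}{dist}

\title{Which Plabic Graphs Are Soliton Graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of deciding which plabic graphs occur as soliton graphs of the KP hierarchy, or as vertices of higher associahedra. We prove that every bipartite plabic graph for $\Gr(k,n)$ comes from a soliton graph if and only if $\min(k,n-k)\leq 3$. For unbounded $k$ we prove a universality theorem: the space of soliton parameters that produce a given plabic graph can have the homotopy type of any finite simplicial complex, and recognizing soliton graphs is complete for the existential theory of the reals. Both statements also hold for regular plabic graphs. We answer a question of Galashin, Postnikov, and Williams by constructing a regular plabic graph that is not a soliton graph. Finally, we disprove their conjecture that the $f$-vector of a higher associahedron is the same for all generic convex polygons.
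\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In their work on the Kadomtsev--Petviashvili (KP) equation, Kodama and Williams~\cite{KW} showed that the wave crests of a soliton solution coming from the totally positive Grassmannian $\Gr_{>0}(k,n)$ form one of Postnikov's \emph{plabic graphs}~\cite{Pos}. The graphs that arise are called \emph{soliton graphs}. Galashin, Postnikov, and Williams~\cite{GPW} gave them a polyhedral meaning. They attached to each convex $n$-gon $\A$ a sequence of polytopes $\HSP_{\A,k}$, the \emph{higher associahedra}, whose vertices are the \emph{$\A$-regular} plabic graphs. Soliton graphs correspond to polygons inscribed in a parabola.

The basic classification problem is to say which plabic graphs are obtained in these ways. For $k=2$, all of them are soliton graphs up to contraction of edges~\cite{KW}. Huang~\cite{Huang} proved the same for $\Gr(3,6)$ and conjectured it in general. Karpman and Kodama~\cite{KK} verified the conjecture for $\Gr(3,7)$ and $\Gr(3,8)$ and found a counterexample for $\Gr(9,18)$. A counterexample for $\Gr(4,8)$ appears in~\cite{GPW}. This left open the case of $\Gr(3,n)$, as well as the question of a combinatorial criterion for general $k$.

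In this paper, we show that Huang's conjecture holds for $\Gr(3,n)$ for every $n$, which determines exactly the pairs $(k,n)$ for which it is true. We then show that the general problem is universal in the sense of Mn\"ev~\cite{Mnev}. In particular, unless $\mathsf{NP}=\exists\R$, soliton graphs have no characterization by certificates that can be checked in polynomial time. We also settle two problems from~\cite{GPW} about the role of the polygon. Convex polygons produce more plabic graphs than the parabola does, and the number of facets of a higher associahedron can change from one generic polygon to another. The two remaining conjectures of~\cite{GPW}, on the diameter and on non-regular tilings, are not addressed here.

\section{Main results}

\subsection{Background on regular and realizable plabic graphs}
We use the terminology of~\cite{GPW}, and cite that paper by the numbering of its 2019 arXiv version. A \emph{convex $n$-gon} is a tuple $\A=(a_1,\dots,a_n)$ of points of $\R^2$ in strictly convex position, listed counterclockwise. A generic height vector $h\in\R^n$ defines a regular fine zonotopal tiling $\T_h$ of the zonotope generated by the vectors $(a_i,1)$. The section of $\T_h$ at height $k$ is dual to a trivalent $(k,n)$-plabic graph. Contracting unicolored edges gives a bipartite graph, and the graphs obtained in this way are called \emph{$\A$-regular}. For $2\le k\le n-2$ they correspond to the vertices of $\HSP_{\A,k-1}$~\cite[Theorem~2.7]{GPW}. A bipartite plabic graph is \emph{regular} if it is $\A$-regular for some $\A$.

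A soliton graph depends on parameters $\kappa=(\kappa_1<\dots<\kappa_n)$ and on the higher times $t_3,\dots,t_n$. It is the trivalent graph defined by
\[
\A_\kappa:=\bigl((\kappa_1,\kappa_1^2),\dots,(\kappa_n,\kappa_n^2)\bigr),\qquad h_i=\kappa_i^3t_3+\dots+\kappa_i^nt_n,
\]
see~\cite[Section~8.2]{GPW}. A bipartite plabic graph is \emph{realizable} if it is the contraction of a soliton graph. Since the Vandermonde matrix is invertible, every height vector has the above form up to an affine function on $\R^2$. Thus $G$ is realizable if and only if it is $\A_\kappa$-regular for some $\kappa$.

\subsection{The range of Huang's conjecture}

\begin{theorem}\label{thm:dichotomy}
Let $n\geq3$ and $1\leq k\leq n-1$. The following are equivalent.
\begin{enumerate}
\item Every bipartite $(k,n)$-plabic graph is realizable.
\item Every bipartite $(k,n)$-plabic graph is regular.
\item $\min(k,n-k)\leq 3$.
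\end{enumerate}
\end{theorem}
\noindent The new part is the case $k=3$, which was known for $n\leq 8$~\cite{Huang,KK}.

\subsection{Universality}
For a bipartite plabic graph $G$, consider the two realization spaces
\[
\Ksp(G):=\{\kappa\mid G\text{ is $\A_\kappa$-regular}\},\qquad
\Psp(G):=\{\A\mid G\text{ is $\A$-regular}\}/SO(2).
\]
An \emph{open primary semialgebraic set} is a subset of some $\R^m$ defined by finitely many strict polynomial inequalities with integer coefficients.

\begin{theorem}\label{thm:universal}
Let $S$ be an open primary semialgebraic set or a finite simplicial complex. There exist $k$ and a bipartite $(k,2k)$-plabic graph $G$ such that both $\Ksp(G)$ and $\Psp(G)$ are homotopy equivalent to $S$.
\end{theorem}

For a given polygon, testing $\A$-regularity is a linear programming problem. The situation changes when the polygon is unknown.

\begin{theorem}\label{thm:complexity}\
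\begin{enumerate}
\item Deciding whether a bipartite plabic graph, given by its face labels, is realizable is $\exists\R$-complete. So is deciding whether it is regular.
\item There exist $c>0$ and, for infinitely many $k$, a realizable $(k,2k)$-plabic graph $G$ such that every integer point of $\Ksp(G)$ has a coordinate of absolute value at least $2^{2^{ck}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The idea of building a plabic graph from a pseudoline arrangement is taken from~\cite[Section~6]{KK}, where it produces the counterexample for $\Gr(9,18)$. Our contribution is \cref@dummythe description of the realization spaces of such graphs. In Theorem~\ref{thm:weaving} we identify them, up to homotopy, with spaces of lines in $\R^3$ that have prescribed directions up to order type and prescribed over- and undercrossings. Related \emph{weaving patterns} of lines were studied by Pach--Pollack--Welzl~\cite{PPW} and Richter-Gebert~\cite{RG}. See~\cite{APT} for universality of Delaunay subdivisions in high dimension.
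\end{remark}

\subsection{Dependence on the polygon}
The last paragraph of~\cite{GPW} asks whether every regular plabic graph is realizable. Pascal's theorem turns out to be an obstruction.

\begin{theorem}\label{thm:pascal}
There is a bipartite $(9,18)$-plabic graph that is regular but not realizable.
\end{theorem}

It was conjectured in~\cite[Conjecture~7.10]{GPW} that for a generic convex $n$-gon $\A$, the $f$-vector of $\HSP_{\A,k}$ depends only on $n$ and $k$. The numbers of vertices are tabulated there for $n\leq7$. The conjecture fails for the next value of $n$.

\begin{theorem}\label{thm:fvector}
There exist an integer $m$ and two nonempty open sets of convex octagons such that $\HSP_{\A,2}$ has $m$ facets for all $\A$ in the first set, and $m+1$ facets for all $\A$ in the second.
\end{theorem}

\section{Separable sets}

We begin by restating regularity in terms of planes in $\R^3$. Fix a convex $n$-gon $\A$ and $h\in\R^n$. We call $p_i:=(a_i,h_i)$ the \emph{lifted points}. The vector $h$ is generic when no four of them are coplanar.

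\begin{definition}
A set $I\subseteq[n]$ is \emph{separable} for $(\A,h)$ if some affine function $\lambda$ on $\R^2$ satisfies $h_i>\lambda(a_i)$ for $i\in I$ and $h_i<\lambda(a_i)$ for $i\notin I$.
\end{definition}

Separability of $I$ is an open condition on $(\A,h)$, and a convex condition on $h$ when $\A$ is fixed. Two sets $I,J\subseteq[n]$ are \emph{chord separated} if no chord with both ends in $I\setminus J$ crosses a chord with both ends in $J\setminus I$. For $|I|=|J|$ this is the usual notion of \emph{weak separation}. Any two separable sets are chord separated, because the difference of their affine functions is positive on one of the sets $I\setminus J$, $J\setminus I$ and negative on the other.

Let $\F(G)\subseteq\binom{[n]}k$ be the collection of face labels of $G$. Write $\Pi_{A,B}$ for the tile that is spanned by the vectors indexed by $B$ and shifted by the sum of those indexed by $A$. We use the following known results.

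\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item {\normalfont\cite{OPS}} The map $G\mapsto\F(G)$ is a bijection from bipartite $(k,n)$-plabic graphs to inclusion-maximal weakly separated collections in $\binom{[n]}k$. Each such collection has size $k(n-k)+1$.
\item {\normalfont\cite[Theorem~1.2]{Gal}} The trivalent $(k,n)$-plabic graphs are exactly the duals of the sections at height $k$ of fine zonotopal tilings.
\item {\normalfont\cite[Remark~6.4 and Proposition~8.3]{GPW}} Let $h$ be generic. Then $\Pi_{A,B}\in\T_h$ if and only if $A$ indexes the lifted points above the plane through the lifted points of $B$. The face labels of the $(k,n)$-plabic graph defined by $h$ are the separable $k$-element sets.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:separable}
A bipartite plabic graph $G$ is $\A$-regular if and only if there exists $h\in\R^n$ for which all sets in $\F(G)$ are separable.
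\end{corollary}
\begin{proof}
Such an $h$ can be perturbed to a generic one. The resulting graph has all of $\F(G)$ among its face labels, so it equals $G$. The converse is Proposition~\ref{prop:known}(iii).
\end{proof}

\section{Soliton graphs for \texorpdfstring{$\Gr(3,n)$}{Gr(3,n)}}

In this section we encode a $(3,n)$-plabic graph by a family of triangulations, and then realize all of them at once over a parabola.

\subsection{Systems of triangulations}
For a triangulation $\Delta$ of the $n$-gon and $a\in[n]$, let $N(a)$ be the set of vertices joined to $a$ by an edge of $\Delta$, sides included. A \emph{system of triangulations} consists of $\Delta$ together with a triangulation $\Delta_a$ of the polygon with vertex set $N(a)$ for each $a\in[n]$. When $|N(a)|=2$, this triangulation is a single edge and has no triangles.

\begin{lemma}\label{lemma:system}
Let $\T$ be a fine zonotopal tiling. The sets of triangles
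\[
\Delta:=\{B\mid \Pi_{\emptyset,B}\in\T\},\qquad \Delta_a:=\{B\mid\Pi_{\{a\},B}\in\T\}
\]
form a system of triangulations. This system determines the bipartite $(3,n)$-plabic graph of $\T$.
\end{lemma}
\begin{proof}
The section of $\T$ at height $1$ is the triangulation $\Delta$. The section at height $2$ is a triangulated plabic tiling. It has a black triangle $\{ab,ac,bc\}$ for each $abc\in\Delta$ and a white triangle $\{ab,ac,ad\}$ for each $bcd\in\Delta_a$. It has $2n-3$ vertices, so their labels are exactly the edges of $\Delta$. By the description of plabic tilings in~\cite[Section~9]{OPS}, the white triangles whose three labels contain $a$ triangulate the polygon with vertices $ab$, $b\in N(a)$. This proves the first claim. The system thus determines the section at height $2$, which in turn determines the vertex labels at height $3$; see~\cite[Corollary~4.4]{Gal} or~\cite[Lemma~7.16]{GPW}.
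\end{proof}

\subsection{Realizing a system}
Affine functions restrict to the parabola as polynomials of degree at most two. Given $(\kappa,h)$ and a triple $B$, let $q_B$ be the polynomial of degree at most two with $q_B(\kappa_i)=h_i$ for $i\in B$. We say that $j$ is \emph{below} $q_B$ if $h_j<q_B(\kappa_j)$. We say that $(\kappa,h)$ \emph{induces} a triangulation of a subpolygon $N$ if, for each of its triangles $B$, all of $N\setminus B$ is below $q_B$. Since concavity is a local property, it is enough to check one inequality for each diagonal: if $B,B'$ are the triangles on its two sides, then the vertex in $B'\setminus B$ must be below $q_B$.

\begin{proposition}\label{prop:system}
For every system of triangulations, there exists $(\kappa,h)$ that induces $\Delta$ and all the $\Delta_a$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=3$ being trivial. For $n\geq4$, choose a triangle $l<w<r$ of $\Delta$ with $r-l\geq3$ as small as possible. Then $w-l\leq2$ and $r-w\leq 2$. If $w-l=2$, put $w^-:=w-1$, and if $r-w=2$, put $w^+:=w+1$. At least one of these vertices exists. When they exist, $N(w^-)=\{l,w\}$ and $N(w^+)=\{w,r\}$.

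Delete the vertices $w^\pm$ to obtain a triangulation $\Delta'$. If $w^-$ exists, then $w^-w$ is a side of the polygon $N(l)$, and we let $\Delta'_l$ be obtained from $\Delta_l$ by contracting this side to $w$. Define $\Delta'_r$ in the same way if $w^+$ exists. Let $\Delta'_w$ be the edge $lr$, and keep the other triangulations. By induction this smaller system is induced by some $(\kappa,h)$. Subtracting a polynomial, we assume $h_l=h_w=h_r=0$. We place the new vertices at
\[
\kappa_{w^\pm}:=\kappa_w\pm\eps_\pm,\qquad h_{w^\pm}:=-\eps_\pm s_\pm,
\]
where $s_\pm>0$ are chosen below and $\eps_\pm>0$ are small. The new heights are negative, so $\Delta$ is induced. It remains to deal with $\Delta_l$, $\Delta_r$, and $\Delta_w$.

Suppose that $w^-$ exists. Let $r=b_0,b_1,\dots,b_m$ be the neighbors of $w$ in $\Delta'_l$, in cyclic order starting after $w$. Put $q_0:=q_{\{l,w,r\}}=0$ and $q_j:=q_{\{w,b_{j-1},b_j\}}$ for $1\leq j\leq m$, and let $\mu_j:=q_j'(\kappa_w)$. The polynomial
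\[
P_j(x):=\frac{(x-\kappa_w)(x-\kappa_{b_j})}{\kappa_w-\kappa_{b_j}}
\]
has derivative $1$ at $\kappa_w$. It is positive at the vertices of the open cyclic interval from $w$ to $b_j$, and negative at those of the open cyclic interval from $b_j$ to $w$. For $0\le j<m$, the polynomials $q_j$ and $q_{j+1}$ agree at $\kappa_w$ and $\kappa_{b_j}$, so
\[
q_{j+1}-q_j=(\mu_{j+1}-\mu_j)P_j.
\]
The vertex $b_{j+1}$ is below $q_j$: for $j=0$ because $\Delta'$ is induced, and for $j>0$ because $\Delta'_l$ is induced. Evaluating at $\kappa_{b_{j+1}}$, we get $0=\mu_0<\mu_1<\dots<\mu_m$. Put $\mu_{m+1}:=+\infty$.

The triangle of $\Delta_l$ that contains the side $w^-w$ is $\{w^-,w,b_j\}$ for some $0\leq j\leq m$. Choose $s_-$ with $\mu_j<s_-<\mu_{j+1}$. As $\eps_-\to0$, the polynomial $q_{\{w^-,w,b_j\}}$ tends to
\[
q:=q_j+(s_--\mu_j)P_j.
\]
If $j>0$, then $b_{j-1}$ is below $q$, since $P_j(\kappa_{b_{j-1}})>0$. If $j<m$, then $q=q_{j+1}+(s_--\mu_{j+1})P_j$ and $P_j(\kappa_{b_{j+1}})<0$, so $b_{j+1}$ is below $q$. These are the inequalities required at the diagonals $wb_j$ and $w^-b_j$. The inequality at any other diagonal of $\Delta_l$ tends to a strict inequality for $\Delta'_l$. Hence $\Delta_l$ is induced for all sufficiently small $\eps_-$. This does not involve $w^+$, which is not in $N(l)$. By symmetry, if $w^+$ exists we can choose $s_+$ so that $\Delta_r$ is induced for all sufficiently small $\eps_+$.

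The triangulation $\Delta_w$ has a diagonal only if both new vertices exist, in which case $N(w)=\{l,w^-,w^+,r\}$. Let $P(x):=(x-\kappa_l)(\kappa_r-x)$. The triangulation with diagonal $lw^+$ is induced when
\[
\frac{\eps_-s_-}{P(\kappa_{w^-})}>\frac{\eps_+s_+}{P(\kappa_{w^+})},
\]
and the other one is induced when the reverse inequality holds. The ratio $\eps_-/\eps_+$ is still free, so either can be arranged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Clearly (i) implies (ii). Let us show that (iii) implies (i). Replacing $h$ by $-h$ complements the separable sets, so we may assume $k\leq3$. For $k=1$ there is only one bipartite graph, and the case $k=2$ is~\cite[Theorem~12.1]{KW}. Let $G$ be a bipartite $(3,n)$-plabic graph. It comes from some fine zonotopal tiling. Apply Proposition~\ref{prop:system} to the system of this tiling, and perturb $h$ to be generic. By Proposition~\ref{prop:known}(iii), the tiling $\T_h$ has the same triangulation $\Delta$. If $\Pi_{\{a\},B}\in\T_h$, then $B\subseteq N(a)$ and all of $N(a)\setminus B$ is below $q_B$, so $B\in\Delta_a$. Thus the two tilings have the same system, and $G$ is $\A_\kappa$-regular by Lemma~\ref{lemma:system}.

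Finally, suppose that $k,n-k\geq4$. There is a non-regular $(4,8)$-plabic graph $G_0$~\cite[Example~2.9]{GPW}. Add a fixed $(k-4)$-element subset of $\{9,\dots,n\}$ to each of its face labels, and extend the result to a maximal weakly separated collection. If all sets in this collection were separable, then restricting to the first eight points would show that $G_0$ is regular. So (ii) fails.
\end{proof}

\section{Plabic graphs and lines in space}

Throughout this section, $n=2k\geq4$ and $i':=i+k$ for $i\in[k]$. The lifted points determine $k$ segments $[p_i,p_{i'}]$ in $\R^3$ whose projections cross pairwise. We construct plabic graphs whose realizations remain realizations when these segments are made longer. Up to homotopy, only the lines that contain the segments will then matter.

\subsection{The graphs \texorpdfstring{$G(\chi,s)$}{G(chi,s)}}
We refer to~\cite{RedBook} for oriented matroids. Let $\chi$ be a uniform chirotope of rank $3$ on $\{0,1,\dots,k\}$ such that
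\begin{equation}\label{eq:normal}
\chi(0,i,j)=+\qquad\text{for all $1\leq i<j\leq k$}.
\end{equation}
Any uniform chirotope of rank $3$ can be brought to this form in polynomial time by relabeling and reorienting, since its contraction by $0$ has rank $2$. We only consider covectors $X$ with $X_0=+$. They are the faces of a simple arrangement of $k$ pseudolines in the affine plane. There are $1+k+\binom k2$ topes $\tau$, and for each pair $i\neq j$ there is one cocircuit $X^{ij}=X^{ji}$ vanishing on $i$ and $j$. Put
\[
I(X):=\{i\in[k]\mid X_i=-\}\cup\{i'\mid i\in[k],\ X_i=+\},\qquad J_{ij}:=I(X^{ij})\cup\{i,i'\}.
\]
For a tournament $s$ on $[k]$, with arcs written $i\to j$, define
\[
\F(\chi,s):=\{I(\tau)\mid \tau\text{ a tope}\}\cup\{J_{ij}\mid i\to j\}\subseteq\tbinom{[2k]}k.
\]
This collection has $k^2+1$ elements.

Let $\Lambda=(L_1,\dots,L_k)$ be oriented lines in $\R^3$ with direction vectors $d_1,\dots,d_k$, and put $d_0:=(0,0,1)$. We say that $\Lambda$ has \emph{type $\chi$} if $(d_0,\dots,d_k)$ realizes $\chi$. The vertical projections of the lines then cross pairwise. We say that $\Lambda$ has \emph{type $(\chi,s)$} if, in addition, $L_i$ passes strictly above $L_j$ whenever $i\to j$. Any transitive tournament can be obtained by translating the lines vertically.

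A \emph{window} for $\Lambda$ is a closed, strictly convex set $K\subseteq\R^2$ that contains all the crossings in its interior and meets each projected line in a bounded segment. Let $p_i$ and $p_{i'}$ be the points where $L_i$ enters and leaves $K\times\R$. By~\eqref{eq:normal}, for $i<j$ the projections of $p_i,p_j,p_{i'},p_{j'}$ occur counterclockwise. So $p_1,\dots,p_{2k}$ are the lifted points of a pair $(\A,h)$ with $\A$ a convex $2k$-gon. We call this pair the \emph{cut} of $\Lambda$ by $K$.

\begin{lemma}\label{lemma:long}
Let $\Lambda$ have type $\chi$, and let $X$ be a covector. If the window contains a sufficiently large disk about the origin, the following sets are separable for the cut:
\begin{enumerate}
\item $I(X)$, if $X$ has no zeros;
\item $I(X)$ and $I(X)\cup\{i,i'\}$, if $i$ is the only zero of $X$;
\item $J_{ij}$, if $X=X^{ij}$ and $L_i$ passes above $L_j$.
\end{enumerate}
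\end{lemma}
\begin{proof}
Choose a linear functional $\xi$ on $\R^3$ with $\xi(d_0)=1$ and with signs $X$ on the $d_i$. If $X_i=0$, then $\xi$ is constant on $L_i$. In case (iii), its value on $L_i$ exceeds its value on $L_j$. In each case we can therefore choose a constant $c$ such that $\xi-c$ has the required sign on every line with $X_i=0$. Each other line crosses the plane $\xi=c$ at one point, in the direction prescribed by $X$. It suffices that these points project to the interior of the window.
\end{proof}

\begin{lemma}\label{lemma:ws}
For all $\chi$ and $s$, the collection $\F(\chi,s)$ is weakly separated.
\end{lemma}
\begin{proof}
Suppose that two of its sets are not. The two crossing chords have their ends in $Y\cup Y'$ for some $Y\subseteq[k]$ with $2\leq|Y|\leq4$. The restriction of $\chi$ to $Y\cup\{0\}$ has at most five elements, so it is realizable. The traces of our two sets on $Y\cup Y'$ have the forms listed in Lemma~\ref{lemma:long}. Together they require at most two arcs of $s$, and two arcs of a tournament extend to a transitive tournament. Hence both traces are separable for a single cut. They are therefore chord separated, a contradiction.
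\end{proof}

By Proposition~\ref{prop:known}(i), the collection $\F(\chi,s)$ is maximal. It is the set of face labels of a unique bipartite $(k,2k)$-plabic graph, which we denote by $G(\chi,s)$.

\subsection{Lengthening the segments}
A plane that separates $J_{ij}$ may stop doing so when the segments are lengthened. The next two lemmas allow us to disregard these sets.

\begin{lemma}\label{lemma:completion}
If $M\in\binom{[2k]}k$ is weakly separated from $I(\tau)$ for all topes $\tau$, then $M$ is one of the sets $I(\tau)$ or $J_{ij}$.
\end{lemma}
\begin{proof}
We claim that for each pair $i<j$, the set $M$ is weakly separated from at least one of $J_{ij}$ and $J_{ji}$. Given this, there is a tournament $s$ such that $M$ is weakly separated from all of $\F(\chi,s)$, and then $M\in\F(\chi,s)$ by maximality.

Let $S:=I(X^{ij})$. The four sets $S\cup\{x,y\}$ with $x\in\{i,i'\}$ and $y\in\{j,j'\}$ come from topes. Suppose that a chord $e\subseteq J_{ij}\setminus M$ crosses a chord $f\subseteq M\setminus J_{ij}$. Then $e=\{i,i'\}$ or $f=\{j,j'\}$, since otherwise one of the four sets would contain $e$ and avoid $f$. If $M$ also fails to be weakly separated from $J_{ji}$, then in the same way $j,j'\notin M$ or $i,i'\in M$.

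If $e=\{i,i'\}$, it follows that $M$ contains none of $i,j,i',j'$. These four vertices cut the boundary of the polygon into four arcs, and the ends of $f$ lie in the interiors of two different arcs. Let $x,y$ be the endpoints of one of these two arcs. The chord $xy$ crosses $f$, so $M$ is not weakly separated from $S\cup\{x,y\}$, a contradiction. If $f=\{j,j'\}$, then $M$ contains all of $i,j,i',j'$, and we apply the same argument to the complements.
\end{proof}

\begin{lemma}\label{lemma:criterion}
Let $\A$ be a convex $2k$-gon and $h\in\R^{2k}$. Let $L_i$ be the line directed from $p_i$ to $p_{i'}$. The following are equivalent.
\begin{enumerate}
\item All sets in $\F(\chi,s)$ are separable.
\item All sets $I(\tau)$ are separable, and $(L_1,\dots,L_k)$ has type $(\chi,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chords $ii'$ and $jj'$ cross, so if $J_{ij}$ is separable then $L_i$ passes above $L_j$.

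Assume (i). A plane separating $I(\tau)$ shows that $\tau$ is a tope of the vector configuration $(d_0,\dots,d_k)$. Uniform oriented matroids have the largest possible number of topes, so this configuration has the same topes as $\chi$. Its chirotope is thus $\pm\chi$. Since $\A$ is listed counterclockwise, we have $\det(d_0,d_1,d_2)>0$, so the sign is $+$. This proves (ii).

Assume (ii), and suppose first that $h$ is generic. By Lemma~\ref{lemma:completion} and the first sentence of the proof, every separable $k$-element set belongs to $\F(\chi,s)$. There are $k^2+1$ such sets, so (i) holds. In general, (ii) is an open condition on $h$, so $h$ is a convex combination of generic vectors satisfying (ii). Condition (i) is convex in $h$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:lengthen}
Suppose that all sets in $\F(\chi,s)$ are separable for $(\A,h)$. This remains true after extending the segments $[p_i,p_{i'}]$ along their lines, provided that the new endpoints again project to a convex $2k$-gon.
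\end{corollary}
\begin{proof}
A plane separating $I(\tau)$ crosses each segment at an interior point, so it still separates $I(\tau)$ afterwards. The lines do not change, and Lemma~\ref{lemma:criterion} applies.
\end{proof}

\subsection{Realization spaces}
Let $\Lsp(\chi,s)$ be the space of tuples of lines of type $(\chi,s)$, up to rotation about the vertical axis. We fix the rotation by requiring that $d_1$ project to a positive multiple of $(1,0)$. We normalize the polygons in $\Psp(G)$ in the same way, using the vector $a_{1'}-a_1$.

We will repeatedly use the following standard consequence of partitions of unity.
\begin{itemize}
\item[$(*)$] Let $B$ be metrizable and let $E\subseteq B\times\R^m$ be open, with nonempty convex fibers over $B$. Then the projection $E\to B$ has a continuous section and is a homotopy equivalence.
\end{itemize}

\begin{theorem}\label{thm:weaving}
For $G=G(\chi,s)$, the spaces $\Ksp(G)$, $\Psp(G)$, and $\Lsp(\chi,s)$ are homotopy equivalent. In particular, if one of them is empty then so are the others.
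\end{theorem}
\begin{proof}
Write $\Lsp:=\Lsp(\chi,s)$. We first treat $\Ksp(G)$. Let $\Xsp'$ be the space of pairs $(\kappa,h)$ for which all face labels of $G$ are separable. By Corollary~\ref{cor:separable} and $(*)$, we have $\Xsp'\simeq\Ksp(G)$. Let $\Lsp'$ be the space of tuples of type $(\chi,s)$, not normalized, in which every $d_i$ has positive first coordinate. Such a tuple is obtained from a unique element of $\Lsp$ by a rotation through an angle in $(-\pi/2,\pi/2-\alpha)$, where $\alpha\in(0,\pi)$ is the angle between the projections of $d_1$ and $d_k$. Thus $\Lsp'\simeq\Lsp$.

Let $E'\subseteq\Lsp'\times\R$ consist of the pairs $(\Lambda,\rho)$ such that $\{y\geq x^2-\rho\}$ is a window for $\Lambda$ and all face labels of $G$ are separable for the cut. This set is open. Its fibers over $\Lsp'$ are nonempty by Lemma~\ref{lemma:long}, and they are closed under increasing $\rho$ by Corollary~\ref{cor:lengthen}. So $E'\simeq\Lsp'$ by $(*)$. On the other hand, translating the cut by $(0,\rho,0)$ gives a homeomorphism $E'\cong\Xsp'\times\R$; it is surjective by Lemma~\ref{lemma:criterion}. Hence $\Ksp(G)\simeq\Lsp$.

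Now let $\Xsp$ be the space of pairs $(\A,h)$, with $\A$ normalized, for which all face labels of $G$ are separable. Again $\Xsp\simeq\Psp(G)$. Lemma~\ref{lemma:criterion} gives a map $\pi:\Xsp\to\Lsp$. Repeating the above argument with disks about the origin in place of parabolic regions, we find a continuous radius $\rho(\Lambda)$ such that cutting by the disk of that radius defines a section $\sigma:\Lsp\to\Xsp$ of $\pi$.

It remains to deform the identity of $\Xsp$ to $\sigma\pi$. For $(\A,h)\in\Xsp$, put $\Lambda:=\pi(\A,h)$, $Q:=\conv\A$, and $R:=\max(\rho(\Lambda),1+\max_i|a_i|)$. For $0\leq\theta\leq1$, let
\[
K_\theta:=\{y\in\R^2\mid (1-\theta)\dist(y,Q)+\theta(|y|^2-R^2)\leq0\}.
\]
Then $K_0=Q$, and $K_1$ is the disk of radius $R$. For $\theta>0$, the defining function is strictly convex and negative on $Q$. So $K_\theta$ is a window with $Q\subseteq K_\theta\subseteq K_1$, and by Corollary~\ref{cor:lengthen} the cut of $\Lambda$ by $K_\theta$ lies in $\Xsp$. This cut depends continuously on $(\A,h,\theta)$. It extends continuously to $\theta=0$ with value $(\A,h)$, because its vertices are within distance $\theta R^2/(1-\theta)$ of $Q$, and the projection of $L_i$ meets $Q$ exactly in $[a_i,a_{i'}]$. Following this homotopy by shrinking the radius from $R$ to $\rho(\Lambda)$, we arrive at $\sigma\pi$.
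\end{proof}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. The \emph{realization space} $\Rsp(\chi)$ consists of the realizations $(d_0,\dots,d_k)$ of $\chi$ with $(d_0,d_1,d_2)=(e_3,e_1,e_2)$.

\begin{proposition}\label{prop:transitive}
If $s$ is transitive, then $\Lsp(\chi,s)\simeq\Rsp(\chi)$.
\end{proposition}
\begin{proof}
Write $L_i=m_i+\R d_i$, where $m_i=x_i\nu_i+z_ie_3$ and $\nu_i$ is the horizontal unit vector pointing to the left of $d_i$. The height of $L_i$ over $L_j$ at their crossing is $\det(d_i,d_j,m_i-m_j)/\det(d_i,d_j,e_3)$. So for fixed directions, $s$ imposes strict linear inequalities on $(x,z)\in\R^{2k}$. They have a solution because $s$ is transitive. By $(*)$, the space $\Lsp(\chi,s)$ is homotopy equivalent to the space $D$ of realizations of $\chi$ in which $d_0=e_3$ and $d_1$ projects to a positive multiple of $(1,0)$. In the ordered basis $(e_3,e_1,e_2)$, the matrix with columns $d_0,d_1,d_2$ is upper triangular with diagonal entries $1,+,+$. Such matrices form a contractible group, and $D$ is the product of this group with $\Rsp(\chi)$.
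\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Mn\"ev's theorem~\cite{Mnev} (see also~\cite[Section~8.6]{RedBook}), every open primary semialgebraic set is homotopy equivalent to $\Rsp(\chi)$ for a uniform chirotope $\chi$ of rank $3$. Take $G=G(\chi,s)$ with $s$ transitive, and apply Theorem~\ref{thm:weaving} and Proposition~\ref{prop:transitive}.

It is well known that this covers finite complexes. For a complex $S$ on $[m]$, let $g(x):=\sum_{\sigma\notin S}\prod_{i\in\sigma}x_i$. The zero set of $g$ in the polytope $\{x\geq0,\ 1\leq\sum x_i\leq2\}$ is $S\times[1,2]$. For small rational $\eps>0$ it is a deformation retract of the set $\{g<\eps\}$ in this polytope, and removing the boundary of the polytope from the latter set does not change its homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By Corollary~\ref{cor:separable}, both problems in (i) are expressed by existential formulas of polynomial size. Realizability of uniform chirotopes of rank $3$ is $\exists\R$-complete~\cite{Mnev,Shor}. For $s$ transitive, $\F(\chi,s)$ is computed from $\chi$ in polynomial time. The graph $G(\chi,s)$ is realizable if and only if it is regular, if and only if $\chi$ is realizable. This proves (i).

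Goodman, Pollack, and Sturmfels~\cite{GPS} constructed realizable uniform chirotopes of rank $3$ on $k+1$ elements, for infinitely many $k$, whose rational realizations all require $2^{\Omega(k)}$ bits. Suppose that $\kappa\in\Ksp(G(\chi,s))$ has integer coordinates with at most $b$ bits. For this $\kappa$, the separability conditions form a linear system, which has a rational solution of size polynomial in $k$ and $b$. By Lemma~\ref{lemma:criterion}, we get a realization of $\chi$ of such size. Therefore $b\geq2^{\Omega(k)}$.
\end{proof}

\section{Hexagons and Pascal's theorem}

We now construct a regular plabic graph that imposes three inequalities on the polygon. They can be satisfied in convex position, but not on a conic.

\subsection{Positive hexagons}
Let $(c_1,\dots,c_6)$ be a convex hexagon. Consider the crossings of its long diagonals,
\[
X:=c_1c_4\cap c_3c_6,\qquad Y:=c_3c_6\cap c_5c_2,\qquad Z:=c_5c_2\cap c_1c_4.
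\]
The vectors $X-Z$, $Y-X$, $Z-Y$ sum to zero and are multiples of $c_4-c_1$, $c_6-c_3$, $c_2-c_5$, respectively. The linear relation among the latter three vectors has positive coefficients, so the three multiples have the same sign. We call the hexagon \emph{positive} if this sign is $+$. Equivalently, $Y$ lies strictly on the same side of $c_1c_4$ as $c_5$ and $c_6$.

Shifting the labels by two preserves the sign, and shifting them by one reverses it. Moreover, for a hexagon inscribed in a strictly convex curve,
\begin{equation}\label{eq:monotone}
\text{moving an odd vertex forward or an even vertex backward preserves positivity,}
\end{equation}
where forward means counterclockwise and the cyclic order is kept. Indeed, moving $c_3$ forward moves $X$ toward $c_4$ and fixes $Z$, while moving $c_2$ backward moves $Z$ toward $c_1$ and fixes $X$.

The following is a form of the criterion in~\cite[Theorem~4.2]{KK} and~\cite[Example~7.9]{GPW}.

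\begin{lemma}\label{lemma:hexagon}
A convex hexagon is positive if and only if the sets $246$, $124$, $346$, $256$ are all separable for some height vector.
\end{lemma}
\begin{proof}
A height vector amounts to three affine functions $f_{14},f_{36},f_{52}$ on the long diagonals. Suppose that the four sets are separable. Subtracting an affine function that separates $246$, we may assume that each $f$ increases from its odd end to its even end. The other three sets give $f_{14}(X)>f_{36}(X)$, $f_{36}(Y)>f_{52}(Y)$, and $f_{52}(Z)>f_{14}(Z)$. Adding these inequalities, we get
\[
\bigl(f_{14}(X)-f_{14}(Z)\bigr)+\bigl(f_{36}(Y)-f_{36}(X)\bigr)+\bigl(f_{52}(Z)-f_{52}(Y)\bigr)>0,
\]
so the hexagon is positive.

Conversely, for a positive hexagon, let each $f$ increase from its odd end to its even end and vanish at the midpoint of the corresponding side of the triangle $XYZ$. Then $246$ is separable, and the three inequalities above hold. Let $\lambda$ be the affine function such that $\lambda(X)=0$ and both $f_{14}-\lambda$ and $f_{36}-\lambda$ are constant. The first constant is positive and the second is negative. Hence $f_{52}-\lambda$ is positive at $Z$ and negative at $Y$. The points $c_5,Y,Z,c_2$ occur in this order, so $\lambda$ separates $124$. Shifting by two gives $346$ and $256$.
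\end{proof}

\subsection{Proof of Theorem~\ref{thm:pascal}}
In an octagon with vertices $1,\dots,8$, consider the hexagons
\[
H_1:=(1,2,3,5,7,8),\qquad H_2:=(1,3,4,5,6,7),\qquad H_3:=(2,4,5,6,8,1).
\]
There is a convex octagon in which all three are positive. Start from the regular one, with the chord $15$ horizontal and the vertices $2,3,4$ above it. The crossings $27\cap38$, $36\cap47$, and $26\cap48$ lie on $15$. Lowering vertex $3$ slightly pushes the first two crossings below $15$. Then lowering vertices $1$ and $5$ by a much smaller amount leaves the third crossing above $15$, as required.

No such octagon is inscribed in the parabola. Let its vertices have parameters $x_1<\dots<x_8$, and put $u_i:=|x_i-x_1|/|x_i-x_5|$. Comparing areas of triangles, we see that a chord $ij$ crossing $15$ divides it in the ratio $u_iu_j:1$, measured from vertex $1$. Positivity of $H_1$ and $H_2$ thus means that $u_2u_7<u_3u_8$ and $u_3u_6<u_4u_7$. Multiplying, we get $u_2u_6<u_4u_8$. So $(1,2,4,5,6,8)$ is positive, and its shift $H_3$ is not. (Geometrically, the three crossings are collinear by Pascal's theorem.)

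Take an octagon in which $H_1,H_2,H_3$ are positive. Replace each vertex $v$ by a cluster of nearby points, one copy for each hexagon that contains $v$, so as to get a convex $18$-gon $\A$. Order each cluster so that the copies in an odd position of their hexagon precede those in an even position. Then $\A$ is a disjoint union of three hexagons, still denoted $H_1,H_2,H_3$, and they are positive if the clusters are small.

Choose heights $\eta$ on each $H_g$ as in Lemma~\ref{lemma:hexagon}. Let $\lambda$ be an affine function that is positive on clusters $1,\dots,4$ and negative on clusters $5,\dots,8$. It is positive at exactly three vertices of each $H_g$. For small $\eps>0$, put
\[
h_i:=g\lambda(a_i)+\eps\eta_i\qquad\text{for $i\in H_g$,\quad $g=1,2,3$}.
\]
Let $S\subseteq H_g$ be one of the four triples of Lemma~\ref{lemma:hexagon}, separated for $\eta$ by an affine function $\lambda_S$. The function $g\lambda+\eps\lambda_S$ separates, for $h$, a set consisting of $S$ and three vertices of each of the other two hexagons. This set has nine elements. Perturb $h$ to be generic, and let $G$ be the resulting regular bipartite $(9,18)$-plabic graph. For each $g$, all four triples are traces on $H_g$ of face labels of $G$.

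Suppose that $G$ is $\A_\kappa$-regular. By Lemma~\ref{lemma:hexagon}, the three hexagons are positive in $\A_\kappa$. For each cluster $v$, choose $x_v$ in the interval spanned by its parameters, weakly after the odd copies and weakly before the even ones. By~\eqref{eq:monotone}, moving all copies to $x_v$ keeps each hexagon positive. We obtain an octagon on the parabola in which $H_1,H_2,H_3$ are positive, a contradiction.\qed

\section{Facets of higher associahedra}

In this section we move an octagon across a hypersurface, and show that the number of facets of $\HSP_{\A,2}$ changes by one.

\subsection{Faces and cells}
Let $\A$ be a convex $n$-gon and let $h\in\R^n$ be arbitrary. A \emph{cell} of $h$ is a maximal set $C\subseteq[n]$ with $|C|\geq4$ whose lifted points are coplanar. Two cells share at most two points. Let $A_C$ index the lifted points strictly above the plane of $C$, and put $\ell(C):=|A_C|$. We call $C$ \emph{$k$-relevant} if $1\leq k-\ell(C)\leq|C|-3$. Let $W_C\subseteq\R^n$ be the space of affine dependences of $\A$ supported on $C$; it has dimension $|C|-3$.

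\begin{lemma}\label{lemma:face}
The affine span of the face of $\HSP_{\A,k}$ that maximizes $h$ is a translate of $\sum W_C$, where the sum is over the $k$-relevant cells of $h$.
\end{lemma}
\begin{proof}
Recall that $\vertHSP_k(\T)=\sum\operatorname{Vol}(\Pi_{A,B})\,e_A$, summed over the tiles with $|A|=k$, where $e_A$ is the indicator vector of $A$. By~\cite[Proposition~6.9]{GPW}, the vertex of our face that maximizes a generic vector $g$ is $\vertHSP_k(\T_{h+\eps g})$ for small $\eps>0$. If a triple $B$ lies in no cell, its tile does not depend on $g$. If $B\subseteq C$, its tile is $\Pi_{A_C\cup A,B}$, where $\Pi_{A,B}$ belongs to the tiling $\T_{g|_C}$ for the polygon $\A|_C$. The total volume of the tiles of $\T_{g|_C}$ with a given $|A|$ does not depend on $g$~\cite[Proposition~4.1]{GPW}. So up to a constant vector,
\[
\vertHSP_k(\T_{h+\eps g})=\sum_C\vertHSP_{k-\ell(C)}(\T_{g|_C}).
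\]
The terms of the cells that are not $k$-relevant vanish. Thus the face is a translate of the Minkowski sum of the polytopes $\HSP_{\A|_C,k-\ell(C)}$ over the $k$-relevant cells. Each of them spans a translate of $W_C$, by~\cite[Proposition~6.7]{GPW} and its proof.
\end{proof}

From now on, $n=8$ and $k=2$. Height vectors are taken modulo affine functions, so they form a space of dimension $5$. A nonzero $h$ is a facet normal if and only if the spaces $W_C$ of its $2$-relevant cells span a space of dimension $4$. A cell of size four is $2$-relevant if and only if $\ell(C)=1$.

Write $[ijl]$ for the determinant of $(a_i,1),(a_j,1),(a_l,1)$. For a four-element set $D$, let $\alpha_D$ be the generator of $W_D$ whose coordinates are the brackets $[D\setminus j]$, with indices in increasing order and with alternating signs. The cells of $h$ and the numbers $\ell(C)$ can be read from the signs of the products $\langle h,\alpha_D\rangle$. So the number of facets depends only on the oriented matroid of the vectors $\alpha_D$.

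\subsection{The wall}
Consider the sets
\[
P:=\{2,3,5,7,8\},\quad D_1:=\{1,2,4,5\},\quad D_2:=\{3,4,6,7\},\quad D_3:=\{1,5,6,8\}.
\]
The coordinates of $\alpha_{D_1},\alpha_{D_2},\alpha_{D_3}$ at the three points $1,4,6$ outside $P$ form the rows of the matrix
\[
M:=\begin{pmatrix}[245]&[125]&0\\0&-[367]&[347]\\ [568]&0&[158]\end{pmatrix},\qquad F:=\det M=[125][347][568]-[158][245][367].
\]
The polynomial $F$ has degree two in $a_5$ and degree one in each of the other seven points.

We check that $F$ is irreducible. Otherwise it has an irreducible factor that does not involve $a_1$. Substituting $a_1=a_2$ and $a_1=a_8$, we see that this factor divides both $[258][245][367]$ and $[258][347][568]$, so it is $[258]$. But substituting $a_1=a_4$ gives $-[245]([347][568]+[458][367])$, which is not divisible by $[258]$.

At a convex octagon with $F=0$, the matrix $M$ has rank $2$. So up to scaling there is a unique nonzero height vector $h^0$ that vanishes on $P$ and makes each $D_i$ coplanar. Here is an example.
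\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\\hline
a_i&(0,7)&(-3,6)&(-3,2)&(-2,1)&(0,0)&(2,1)&(3,2)&(3,6)\\
h^0_i&7&0&0&-3&0&-3&0&0
\end{array}
\]
The planes of $P,D_1,D_2,D_3$ are the graphs of $0$, $2x+y$, $3y-6$, and $-2x+y$. They contain no other lifted points, and the only points above them are $1$, $3$, $5$, and $7$, respectively. Thus
\begin{equation}\label{eq:levels}
\ell(P)=\ell(D_1)=\ell(D_2)=\ell(D_3)=1.
\end{equation}
In this example, $F$ is a nonconstant affine function of $a_1$ that vanishes on the vertical axis. Perturb the other fifteen coordinates to be algebraically independent over $\Q$, and solve $F=0$ for the first coordinate of $a_1$. We get a convex octagon $\A_0$ and a vector $h^0$ that still satisfy~\eqref{eq:levels}. Since $F$ is irreducible,
\begin{equation}\label{eq:general}
\text{every polynomial over $\Q$ that vanishes at $\A_0$ is divisible by $F$.}
\end{equation}
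In particular, such a polynomial involves all eight points unless it is zero. It follows that no three lines spanned by disjoint pairs of vertices of $\A_0$ are concurrent in the projective plane.

\begin{lemma}\label{lemma:unique}
Let $h$ be a nonzero height vector for $\A_0$. Suppose that $h$ has a cell $C$ with $|C|\geq5$, and that its other cells $D$ satisfy $\sum_D(|D|-3)\geq8-|C|$. Then $h$ is a multiple of $h^0$, and its cells are exactly $C=P$, $D_1$, $D_2$, and $D_3$.
\end{lemma}
\begin{proof}
We may assume that $h$ vanishes exactly on $C$. Every other cell has at least two points outside $C$. Fix $x,y\notin C$, and let $o_{xy}$ be the point, possibly at infinity, where the line $p_xp_y$ meets the plane of height zero. If a cell contains $x$, $y$, and a pair $e\subseteq C$, then $o_{xy}$ is the intersection of the lines $xy$ and $e$. Two such cells would give three concurrent lines spanned by disjoint pairs, so there is at most one.

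This rules out $|C|=6$ and $|C|=7$. So $|C|=5$, and there are three points $x,y,z$ outside $C$. If a cell consisted of $x,y,z$ and two points of $C$, there would be no further cells and the sum would be $2$. Hence there are at least three cells besides $C$, all of size four.

Suppose that one of them is $\{x,y,z,v\}$. After renaming, two others are $\{x,y\}\cup e$ and $\{x,z\}\cup f$, where $e,f\subseteq C\setminus v$. The points $xy\cap e$, $xz\cap f$, and $a_v$ are collinear, so the determinant $E$ of their homogeneous coordinates vanishes at $\A_0$. It is a nonzero polynomial, so by~\eqref{eq:general} it involves all eight points, and $e\cap f=\emptyset$. Then $E$ has degree at most two in $a_x$ and at most one in the other points. Thus $x=5$, and $E$ is a scalar multiple of $F$. Now $E$ does not vanish identically under a substitution $a_x=a_i$ with $i\in C$, so it does so for at most two values $i\neq x$. But $F$ vanishes under $a_5=a_i$ for $i=1,2,8$. This is a contradiction.

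So the other cells are exactly $\{x,y\}\cup e$, $\{y,z\}\cup f$, and $\{z,x\}\cup g$, for three distinct pairs $e,f,g\subseteq C$. We have $h_x/h_y=[xe]/[ye]$, and similarly for the other two cells. Therefore
\[
E:=[xe][yf][zg]-[ye][zf][xg]
\]
vanishes at $\A_0$. It is nonzero by unique factorization. As before, it involves all eight points, so exactly one point of $C$ lies in two of the pairs; this point is $5$, and $E$ is a scalar multiple of $F$. The cells of $h$ are thus the images of $P,D_1,D_2,D_3$ under a permutation $w$ that fixes $5$ and preserves $F$ up to a scalar.

The substitution $a_5=a_i$ annihilates $F$ exactly for $i\in\{1,2,8\}$. Among pairs in $\{3,4,6,7\}$, only the substitution $a_3=a_7$ does so. Hence $w$ preserves the sets $\{1,2,8\}$, $\{3,7\}$, and $\{4,6\}$. Substituting $a_6=a_4$ turns $F$ into $\pm[347][145][258]$, so $w$ fixes $1$. The permutations $(3\,7)$ and $(2\,8)(4\,6)$ preserve both the family $\{P,D_1,D_2,D_3\}$ and $\pm F$. Modulo these, $w$ is the identity or $(2\,8)$. The latter is impossible, since substituting $a_3=a_4$ turns $F$ into $-[158][245][467]$, which is not preserved by $(2\,8)$ up to a scalar.
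\end{proof}

\subsection{Proof of Theorem~\ref{thm:fvector}}
Let $\A_t$ be obtained from $\A_0$ by adding $(t,0)$ to $a_1$. Then $F(\A_t)$ has a simple zero at $t=0$. By~\eqref{eq:general}, each minor of the matrix of the vectors $\alpha_D$ is either the zero polynomial, or a power of $F$ times a polynomial that does not vanish at $\A_0$. So for small $t\neq0$, the matroid of the vectors $\alpha_D$ does not depend on $t$, and their oriented matroid is constant in a neighborhood of $\A_t$. It is therefore enough to compare the numbers of facets for small $t>0$ and small $t<0$.

Each facet normal is orthogonal to a flat of rank $4$ of this matroid. For each such flat, choose a vector $h(t)$ orthogonal to it, polynomial in $t$, with $h(0)\neq0$. (Here we represent height vectors by those vanishing at three fixed vertices.) We consider both $h(t)$ and $-h(t)$, and call each of them a \emph{family}. The cells of a family are the same for all small $t\neq0$. Call a family \emph{stable} if these cells are also cells of $h(0)$. For a stable family the numbers $\ell(C)$ are constant near $t=0$. By Lemma~\ref{lemma:face}, it gives a facet for $t>0$ if and only if it gives one for $t<0$.

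Let $h(t)$ be a family that is not stable. Then $h(0)$ has a cell $C$ with $|C|\geq5$ that is not coplanar for $t\neq0$. The cells of $h(t)$ contained in $C$ contribute at most $|C|-4$ to the rank of the flat. Every other cell of $h(t)$ is contained in another cell $D$ of $h(0)$. Hence $4\leq|C|-4+\sum_D(|D|-3)$. By Lemma~\ref{lemma:unique}, we have $h(0)=\pm h^0$ after positive scaling. Since the flat has rank $4$, the cells of $h(t)$ are $D_1,D_2,D_3$, and $P\setminus j$ for some $j\in P$. If $h(0)=-h^0$, then $\ell(D_i)=3$ and the family never gives a facet. It remains to consider $h(0)=h^0$.

Let $\omega$ span the left kernel of $M(0)$. All its entries are nonzero. The vector $u:=\sum_i\omega_i\alpha_{D_i}$ is an affine dependence of $\A_0$ supported on $P$. For $j\in\{2,3,7,8\}$ we have $u_j\neq0$, because $j$ lies in exactly one $D_i$. If $u_5=0$, then $\omega_1\alpha_{D_1}+\omega_3\alpha_{D_3}$ vanishes at both $1$ and $5$. This says that the lines $24$ and $68$ meet the line $15$ at the same point, which is excluded. So $u_j\neq0$ for all $j\in P$. An affine dependence of a convex polygon has at least two coefficients of each sign. Hence $u$ has two coefficients of one sign and three of the other.

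Fix $j\in P$. Represent a height vector that is coplanar on $P\setminus j$ by the one that vanishes there. Let $\sigma_j$ be its value at $j$, and let $y=(h_1,h_4,h_6)^T$. Coplanarity of $D_1,D_2,D_3$ reads
\[
M(t)\,y+\sigma_j\,b_j(t)=0,
\]
where $b_j(t)$ is the column of $j$-th coordinates of the $\alpha_{D_i}$. Since $\omega\, b_j(0)=u_j\neq0$, this system has rank $3$ near $t=0$. Its solution space is spanned by an analytic vector with $\sigma_j(0)=0$ and $y(0)=(h^0_1,h^0_4,h^0_6)^T$. Differentiating and multiplying by $\omega$, we find
\[
u_j\,\sigma_j'(0)=-\omega\,M'(0)\,y(0)=:c.
\]
The number $c$ does not depend on $j$, and it is nonzero because $\det M(t)$ has a simple zero. Thus each $j\in P$ gives exactly one family with $h(0)=h^0$ that is not stable, and in this family $\sigma_j(t)$ has the sign of $ct/u_j$.

By~\eqref{eq:levels}, the cells $D_1,D_2,D_3$ are $2$-relevant. We have $\ell(P\setminus j)=1$ if $\sigma_j(t)<0$, and $\ell(P\setminus j)=2$ otherwise. So the family gives a facet exactly when $ct/u_j<0$. This holds for two values of $j$ on one side of $t=0$, and for three values on the other side. The numbers of facets on the two sides therefore differ by one.\qed

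\end{document}
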